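\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}\newcommand{\B}{\mathbb B}\newcommand{\bS}{\mathbb S}
\newcommand{\g}{\mathfrak g}\newcommand{\fm}{\mathfrak m}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cH}{\mathcal H}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}\newcommand{\sH}{\mathsf H}\newcommand{\sV}{\mathtt V}
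\newcommand{\eps}{\varepsilon}\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}\newcommand{\dS}{\mathrm{dS}}\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\dom}{dom}\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Holography and classical fields at future infinity\\
of non-compactly causal symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a simple Lie group with trivial center and $G/H$ a non-compactly causal symmetric space. We show that every net on $G/H$ with the Reeh--Schlieder and the Bisognano--Wichmann property defines a net on a flag manifold at future infinity, from which its wedge algebras can be reconstructed. For symmetric Euler elements, and in particular for de Sitter space, we characterize the nets at infinity that have a bulk. Bulk locality and the Gibbons--Hawking temperature then follow. We further show that every local net on de Sitter space, free or interacting, has a canonical classical part at infinity. This is a conformally invariant probability space whose $L^2$-space contains the entire non-tempered part of the vacuum representation. Up to errors of almost central limit size, late time averages of local observables are random variables on this space.
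\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with the asymptotic structure of Algebraic Quantum Field Theory on causal symmetric spaces. Frahm, Neeb and \'Olafsson \cite{FNO23} attach to each irreducible antiunitary representation of a simple linear Lie group a net of real subspaces on a non-compactly causal symmetric space $M=G/H$. Second quantization turns these nets into free field theories. Interactions and locality are left aside in \cite{FNO23}, and holographic reconstruction, known on $\dS^2$ from \cite{GL03}, is raised there as a problem.

Our aim is to describe what an \emph{arbitrary} net on $M$ looks like at future infinity. We show that the wedge algebras can be recovered from infinity and that the nets at infinity can be characterized. On de Sitter space we show that all long range degrees of freedom become classical.

To state this precisely, let $h\in\g$ be the Euler element defining $M$, put $a_t:=\exp(th)$, and let $W\subseteq M$ be the corresponding wedge region. Let $(U,\cH)$ be a unitary representation of $G$ with a fixed unit vector $\Omega$, and put
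\[ \alpha_g(A):=U(g)AU(g)^{-1},\qquad \omega(A):=\la\Omega,A\Omega\ra,\qquad
\Delta:=e^{2\pi i\,\partial U(h)}. \]
Note that $\Delta$ is defined by $U$ alone. For a family of von Neumann algebras $\cM(\cO)\subseteq B(\cH)$, indexed by the open subsets of $M$, the relevant properties are:
\begin{itemize}
\item[(Iso)] $\cM(\cO_1)\subseteq\cM(\cO_2)$ for $\cO_1\subseteq\cO_2$.
\item[(Cov)] $\alpha_g(\cM(\cO))=\cM(g\cO)$ for $g\in G$.
\item[(RS)] $\Omega$ is cyclic for $\cM(\cO)$ whenever $\cO\ne\emptyset$.
\item[(BW)] $\Omega$ is cyclic and separating for $\cM(W)$, with modular operator $\Delta$.
\end{itemize}
We call a family with these four properties a \emph{BW net}. We use the same term for a family $\sH(\cO)$ of closed real subspaces with the analogous properties, as in \cite{FNO23}. If $h$ is \emph{symmetric}, i.e., $\Ad(w)h=-h$ for some $w\in G$, then $wW$ is the opposite wedge, and we also consider
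\begin{itemize}
\item[(Loc)] $\cM(W)$ commutes with $\cM(wW)$.
\end{itemize}

Future infinity of $M$ is a flag manifold $\F=G/P$. For de Sitter space it is the conformal sphere $\bS^{d-1}$. Each point of $M$ casts a \emph{shadow} in $\F$. The observables whose shadows lie in $S\subseteq\F$ generate an algebra $\cM^\partial(S)$. The regions involved fill up future cones, which in de Sitter space fit into no wedge.

Our first result, the Reconstruction Theorem~\ref{thm:rec}, holds for all $M$, for algebras and for real subspaces. It says that the algebras $\cM^\partial(S)$ have $\Omega$ as a cyclic separating vector and that
\begin{equation}\label{eq:intro}
\cM(W)\cap\cM^\partial(S)=\{A\in\cM^\partial(S)\colon A\Omega,\ A^*\Omega\in\dom(\Delta^\eps)\}.
\end{equation}
Here $S$ is a bounded neighborhood of the future end point of $W$, and $\eps\in(0,\frac12]$ is arbitrary. These algebras generate $\cM(W)$, and the right hand side only involves data at infinity.

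The Holography Theorem~\ref{thm:hol} provides the converse for symmetric $h$. We start with a covariant local net on $\F$, which carries no causal structure in the de Sitter case. Such a net has a bulk if and only if the spaces on the right of \eqref{eq:intro} are von Neumann algebras with sufficiently large intersections. No KMS condition is assumed. It comes out at exactly the Gibbons--Hawking temperature, and so does duality for wedges. In particular, (Loc) is equivalent to a commutation relation at infinity, which in higher rank is a Huygens principle.

Our main result on de Sitter space is the Classical Limit Theorem~\ref{thm:cl}. It needs (Loc), but not (BW). Put $n=d-1$ and $\rho=n/2$. We construct a canonical $G$-invariant \emph{abelian} von Neumann algebra $\cZ$, generated by subalgebras $\cZ(S)\subseteq\cM^\partial(S)$, and write $\ol{\cZ\Omega}=L^2(X,\mu)$. Then
\[ \cH\ominus L^2(X,\mu)\quad\text{is a tempered representation of } \SO_{1,d}(\R)_e. \]
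So every light excitation of every local theory is a classical random variable at infinity. This includes continuous spectrum and arbitrary spin.

The theorem also describes the late time averages
\[ Y_t(f)=\int_{\R^n}f(y)\,\alpha_{n_ya_t}(A)\,dy \]
of a smooth local observable $A$, where $n_y$ denotes spatial translation. They extend over about $e^{nt}$ horizon volumes, so that central limit fluctuations would have size $e^{-\rho t}$. We find real random variables $Z_t$ on $X$ with
\[ \|Y_t(f)\Omega-Z_t\|=O(e^{-(\rho-\eps)t})\quad\text{for any given }\eps>0. \]
If the lightest excitation is a scalar particle, then the rescaled averages converge in the strong resolvent sense to a conformally covariant random distribution on $\bS^n$ (Theorem~\ref{thm:field}).

Several earlier results and ideas enter. A duality between de Sitter space and its future boundary was proposed in \cite{St01}. Rigorous holography for nets exists for anti-de Sitter space \cite{Re00} and for horizons of $\dS^2$ \cite{GL03}; neither concerns future infinity. Our geometry is taken from \cite{MNO24}, and locality for Euler wedges is studied in \cite{MNO26}. Deriving a KMS condition from boundedness by means of Grothendieck's inequality is an idea of Guido and Longo \cite{GL01}. The value of the temperature comes from \cite{MN24}, which extends \cite{BB99}.

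That light fields become classical is a basic tenet of inflationary cosmology. It has been derived for free fields \cite{GP85,PS96}, and it underlies the stochastic approach to weak interactions \cite{SY94}. Non-perturbative work in physics postulates a late time expansion \cite{HPV23,DGK22} or builds boundary operators from the principal series \cite{SV24}. We know of no earlier proof from general axioms. The threshold $\rho$ is an analog of the Kesten--Stigum threshold \cite{KS66}, and the asymptotic commutativity of anomalously large fluctuations is familiar from quantum spin systems \cite{BMV95}. What has to be added here is the existence, localization and selfadjointness of the limits, including those hidden below lighter ones. For this we adapt the Casimir recursion for matrix coefficients (cf.\ \cite{CM82}) to arbitrary unitary representations.

The paper is organized as follows. Section~\ref{sec:2} introduces shadows and boundary nets, and Section~\ref{sec:3} contains the two theorems on holography. In Section~\ref{sec:4} we construct the algebra $\cZ$. Section~\ref{sec:5} is pure representation theory and extracts the slowly decaying part of a late time average. The classical limit is established in Section~\ref{sec:6}, and Section~\ref{sec:7} lists what remains open.

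\medskip\noindent\textbf{Notation:}
\begin{itemize}
\item Hilbert spaces are separable, and scalar products are linear in the second argument. We write $\cH^\infty$ for the Fr\'echet space of smooth vectors and $D\xi$ for the action of $D\in\mathcal U(\g)$ on it.
\item $\sV'$ is the symplectic complement of a real subspace $\sV$, and $\cR'$ is the commutant of an algebra $\cR$.
\item $\cO\Subset W$ means that $\cO$ is open and non-empty, with compact closure in $W$.
\item A unitary representation is \emph{tempered} if it is weakly contained in the regular representation.
\end{itemize}

\section{Shadows and boundary nets}\label{sec:2}

In this section we describe future infinity of $M$, define the nets living on it, and collect our tools from modular theory.

\subsection{The flag manifold at future infinity}

Our setup is the following:
\begin{itemize}
\item $G$ is a connected simple Lie group with trivial center, and $h\in\g$ is an Euler element, with grading $\g=\g_{-1}\oplus\g_0\oplus\g_1$.
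\item $\theta$ is a Cartan involution with $\theta(h)=-h$, $K=G^\theta$, and $\mathfrak h$ is the fixed point algebra of $\theta e^{\pi i\ad h}$.
\item $M=G/H$ with $H=K^h\exp(\mathfrak h^{-\theta})$, endowed with the maximal invariant causal structure.
\item $P=G^h\exp(\g_1)$, $\F=G/P$ and $p_0=eP$.
\item $n_y=\exp y$ for $y\in\g_{-1}$. We identify $\g_{-1}$ with the open cell $\B=\{n_y.p_0\colon y\in\g_{-1}\}$.
\end{itemize}
Then $a_tn_ya_{-t}=n_{e^{-t}y}$, so that $a_t$ acts on $\B$ as multiplication by $e^{-t}$. The orbit $\cD:=H.p_0$ is a bounded convex open neighborhood of $0$ in $\B$ (\cite[\S4]{MNO24}; the opposite parabolic used there corresponds to ours under $\theta$).

The \emph{shadow} of $x=gH$ is the open set $S_x:=g.\cD$. We write $x\ll x'$ if $\ol{S_{x'}}\subseteq S_x$. For instance, $gH\ll ga_tH$ for $t>0$. The wedge region is the open $G^h$-invariant set
\begin{equation}\label{eq:wedge}
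W=\{x\in M\colon p_0\in S_x,\ \ol{S_x}\subseteq\B\}.
\end{equation}

\begin{rem}
Our proofs only use \eqref{eq:wedge}. This set is the wedge region $W_M^+(h)$ of \cite{FNO23}. In fact, the causal order on $M$ is reverse inclusion of shadows, and $W_M^+(h)$ consists of the points lying between two points of the geodesic $(a_tH)_{t\in\R}$ (\cite[\S4, Thms.~5.7 and~7.1]{MNO24}). The shadows of this geodesic are the sets $e^{-t}\cD$. They exhaust $\B$ and form a neighborhood basis of $p_0$.
\end{rem}

\begin{ex}\label{ex:ds}
For $G=\SO_{1,d}(\R)_e$, $d\geq2$, we obtain de Sitter space
$M=\dS^d=\{(x_0,\mathbf x)\colon \mathbf x^2-x_0^2=1\}$ and $\F=\bS^{d-1}$. The shadow
$S_x=\{y\in\bS^{d-1}\colon \mathbf x\cdot y>x_0\}$ is the part of future infinity that lies in the timelike future of $x$. We have $p_0=\mathbf e_1$, $\B=\bS^{d-1}\setminus\{-\mathbf e_1\}$ and $W=\{x_1>|x_0|\}$.
\end{ex}

\begin{defn}
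An open subset $\cO\subseteq M$ \emph{lies below} $E\subseteq\F$ if the shadows of its points are contained in $E$ and have a common point. For a net $\cM$ of algebras, resp., a net $\sH$ of real subspaces, the \emph{boundary net} is
\[ \cM^\partial(E):=\bigvee_{\cO\text{ below }E}\cM(\cO),\qquad\text{resp.,}\qquad
\sH^\partial(E):=\ol{\sum_{\cO\text{ below }E}\sH(\cO)}. \]
\end{defn}

Boundary nets inherit isotony and covariance. Two facts are immediate from \eqref{eq:wedge}:
\begin{itemize}
\item[(S1)] If $\cO\Subset W$, then there is an $r>0$ such that $n_ya_t\cO$ lies below $y+re^{-t}\cD$ for all $y$ and $t$.
\item[(S2)] If $\cO$ lies below a bounded subset $S\subseteq\B$, then $\cO\subseteq n_yW$ for some $y\in S$.
\end{itemize}

\subsection{Tools from modular theory}

We shall use the following known results.
\begin{itemize}
\item[(T)] (\cite{Ta72}, \cite{Lo08}) Let $\Omega$ be cyclic and separating for $\cR$. A von Neumann subalgebra that is invariant under the modular group and has $\Omega$ as a cyclic vector equals $\cR$. The same holds for closed cyclic real subspaces of a standard subspace.
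\item[(E)] (Euler Element Theorem, \cite[Thm.~3.1]{MN24}) Let $U$ be non-trivial, $0\neq k\in\g$, and $\sV$ a standard subspace with $\Delta_\sV^{-it/2\pi}=U(\exp tk)$. Suppose that $\bigcap_{g\in N}U(g)\sV$ is cyclic for some identity neighborhood $N$. Then $k$ is an Euler element, and $J_\sV U(\exp x)J_\sV=U(\exp(e^{\pi i\ad k}x))$ for $x\in\g$.
\item[(HM)] (\cite{HM79}) For $t\to\infty$, the operators $U(a_t)$ converge weakly to the projection onto the $G$-fixed vectors.
\end{itemize}
For a BW net, (E) shows that the modular conjugation $J$ of the wedge satisfies
\begin{equation}\label{eq:J}
JU(a_t)J=U(a_t)\quad\text{and}\quad JU(n_y)J=U(n_y)^{-1}.
\end{equation}

The following lemma, an argument of Reeh--Schlieder type, transports information from infinity into the bulk. From now on we fix $\eps\in(0,\frac12]$ until the end of Section~\ref{sec:3}.

\begin{lem}\label{lem:half}
\begin{itemize}
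\item[\rm(a)] Let $\xi\in\dom(\Delta^\eps)$ and $\eta\in\dom(\Delta^{-\eps})$. If $\Im\la\xi,U(a_t)\eta\ra$ vanishes on a half-line, then it vanishes for all $t$.
\item[\rm(b)] Let $\cB$ be a von Neumann algebra with cyclic vector $\Omega$, such that $\cB\Omega\subseteq\dom(\Delta^{-\eps})$ and $\alpha_{a_t}(\cB)\subseteq\cB$ for $t\le0$. If $A\in\cB'$ and $A\Omega,A^*\Omega\in\dom(\Delta^\eps)$, then $A$ commutes with $\alpha_{a_t}(\cB)$ for all $t\in\R$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $\nu$ be the complex spectral measure of $\log\Delta$ for the pair $(\xi,\eta)$. By the Cauchy--Schwarz inequality, $e^{\eps|\lambda|}$ is $|\nu|$-integrable. Hence
$\la\xi,U(a_t)\eta\ra=\int e^{-it\lambda/2\pi}\,d\nu(\lambda)$ is real analytic in $t$.

(b) We may assume $A=A^*$. For $B=B^*\in\cB$, the function
\[ \omega([A,\alpha_{a_t}(B)])=2i\Im\la A\Omega,U(a_t)B\Omega\ra \]
vanishes for $t\le0$, hence for all $t$ by (a). Now let $t>0$, $B\in\alpha_{a_t}(\cB)$ and $B_1,B_2\in\cB\subseteq\alpha_{a_t}(\cB)$. Then
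$\omega(B_1[A,B]B_2)=\omega([A,B_1BB_2])=0$. As $\cB\Omega$ is dense, $[A,B]=0$.
\end{proof}

\section{Holographic reconstruction}\label{sec:3}

We first recover a given net from its boundary net. Then we determine which nets on $\F$ have a bulk.

\subsection{From the boundary net to the wedge}

\begin{thm}[Reconstruction Theorem]\label{thm:rec}
Let $S\subseteq\B$ be a bounded open neighborhood of $p_0$.
\begin{itemize}
\item[\rm(a)] For a BW net $\sH$ of real subspaces, $\sH^\partial(S)$ is standard, and
\[ \sH(W)\cap\sH^\partial(S)=\sH^\partial(S)\cap\dom(\Delta^\eps). \]
The union of these spaces over all $S$ is dense in $\sH(W)$.
\item[\rm(b)] For a BW net $\cM$ of von Neumann algebras, $\Omega$ is cyclic and separating for $\cM^\partial(S)$, and \eqref{eq:intro} holds. The algebras \eqref{eq:intro} generate $\cM(W)$.
\end{itemize}
\end{thm}

\begin{proof}
Fix $\cO\Subset W$. There is an $s_0$ such that $n_{e^{-s}y}\cO\subseteq W$ for $s\ge s_0$ and $y\in S$. Since $n_ya_{-s}=a_{-s}n_{e^{-s}y}$, it follows that
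\begin{equation}\label{eq:key}
a_{-s}\cO\subseteq n_y^{-1}W\quad\text{for } s\ge s_0,\ y\in S.
\end{equation}

(a) Put $\sV:=\sH(W)$. Applying $J$ and \eqref{eq:J} to \eqref{eq:key} gives
$U(a_{-s})J\sH(\cO)\subseteq(U(n_y)\sV)'$. By (S2), we thus have
\[ U(a_{-s})J\sH(\cO)\subseteq\sH^\partial(S)'\quad\text{for } s\ge s_0. \]
The left hand side is cyclic, so that $\sH^\partial(S)$ is separating. It is cyclic by (S1) and (RS).

Let $\xi\in\sH^\partial(S)\cap\dom(\Delta^\eps)$ and $\eta\in J\sH(\cO)\subseteq\sV'\subseteq\dom(\Delta^{-1/2})$. Then $\Im\la\xi,U(a_t)\eta\ra$ vanishes for $t\le-s_0$, hence for all $t$ by Lemma~\ref{lem:half}(a). By (T), the vectors $U(a_t)\eta$ span a dense real subspace of $\sV'$. Therefore $\xi\in\sV''=\sV$. The reverse inclusion follows from $\sV\subseteq\dom(\Delta^{1/2})$.

Finally, (T) shows that the spaces $\sH(a_t\cO)$ span a dense subspace of $\sV$. By (S1), each of them is contained in some $\sH^\partial(S)$.

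(b) Put $\cB:=\bigvee_{s\ge s_0}J\cM(a_{-s}\cO)J\subseteq\cM(W)'$. As in (a), \eqref{eq:key} and (S2) show that $\cB$ commutes with $\cM^\partial(S)$. So $\Omega$ is separating for $\cM^\partial(S)$, and it is cyclic by (S1). The algebra $\cB$ satisfies the hypotheses of Lemma~\ref{lem:half}(b), and its translates $\alpha_{a_t}(\cB)$ generate $\cM(W)'$ by (T). This proves the inclusion ``$\supseteq$'' in \eqref{eq:intro}. The remaining assertions follow as in (a).
\end{proof}

In particular, a unitary operator intertwining the representations, the vacuum vectors and the boundary nets of two BW nets also intertwines their wedge algebras. Part (a) applies to the nets of \cite{FNO23} and equips each of their representations with a covariant net of standard subspaces on the flag manifold.

\subsection{Which boundary nets have a bulk?}

In this subsection $h$ is symmetric. We pick $w$ with $\Ad(w)h=-h$ and put $q_0:=w.p_0$. The pairs in the open $G$-orbit of $(p_0,q_0)$ are called \emph{transversal}. This is a symmetric relation, and for de Sitter space it simply means $p\neq q$. Let $\B_q$ be the set of points transversal to $q$, so that $\B_{q_0}=\B$.

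The stabilizer of $(p_0,q_0)$ is $G^h$. For $(p,q)=g.(p_0,q_0)$ we may therefore put
\[ W_{p,q}:=gW=\{x\colon p\in S_x,\ \ol{S_x}\subseteq\B_q\},\qquad
\Delta_{p,q}:=U(g)\Delta U(g)^{-1}. \]
Then $W_{q_0,p_0}=wW$ and $\Delta_{q,p}=\Delta_{p,q}^{-1}$.

\begin{defn}
A \emph{local net on $\F$} is an isotone covariant family $\cN(S)$ of von Neumann algebras, indexed by the open subsets of $\F$, such that $\cN(S)$ and $\cN(S')$ commute whenever all pairs in $\ol S\times\ol{S'}$ are transversal. For $p\in S$ and $\ol S\subseteq\B_q$, we put
\[ \fm_{p,q}(S):=\{A\in\cN(S)\colon A\Omega,\ A^*\Omega\in\dom(\Delta_{p,q}^\eps)\}, \]
and for $x\ll x'$ we put
\[ \fm(x,x'):=\bigcap\{\fm_{p,q}(S_x)\colon p\in S_{x'},\ \ol{S_x}\subseteq\B_q\}. \]
\end{defn}

The space $\fm(x,x')$ depends only on the two nested balls $S_{x'}\subseteq S_x$ in $\F$. It will play the role of the algebra of the double cone with tips $x$ and $x'$.

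We assume for the rest of this section that $\dim\cH>1$ and that $\Omega$ spans the space of $G$-fixed vectors. The first half of the next proof follows \cite{GL01}.

\begin{prop}\label{prop:temp}
Let $\cR$ be a von Neumann algebra that is invariant under all $\alpha_{a_t}$ and has $\Omega$ as a cyclic separating vector. Suppose that $T(A):=\Delta^\eps A\Omega$ defines a bounded map $\cR\to\cH$. Then the modular operator of $\cR$ is $\Delta_\cR=\Delta^\beta$ for some $\beta>0$.
\end{prop}

\begin{proof}
The functional $\la\eta,T(\cdot)\ra$ is normal for $\eta\in\dom(\Delta^\eps)$, hence for all $\eta$. So the bilinear form $\la T(A^*),T(B)\ra$ is bounded and separately normal. The normal version of the non-commutative Grothendieck inequality (\cite[Prop.~2.3]{Ha85}) provides a normal positive functional $\phi$ with
\[ \|T(A)\|^2\le\phi(A^*A+AA^*)\quad\text{for } A\in\cR. \]
The left hand side does not change if $A$ is replaced by $\alpha_{a_t}(A)$. The functionals $\la B_1\Omega,\,\cdot\,B_2\Omega\ra$ with $B_j\in\cR'$ are total in the predual of $\cR$. Hence (HM) implies that $\phi\circ\alpha_{a_t}\to\phi(\mathbf 1)\omega$ pointwise on $\cR$. With $C=\phi(\mathbf 1)$ we obtain
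\[ \|\Delta^\eps\xi\|^2\le C\big(\|\xi\|^2+\|\Delta_\cR^{1/2}\xi\|^2\big) \]
on the core $\cR\Omega$, and therefore on $\dom(\Delta_\cR^{1/2})$. Since $U(a_t)$ normalizes $\cR$ and fixes $\Omega$, the operators $\log\Delta_\cR$ and $\log\Delta$ commute. On their joint spectrum $\Sigma\subseteq\R^2$ we thus have
\begin{equation}\label{eq:spec}
e^{2\eps\lambda}\le C(1+e^{\kappa})\quad\text{for }(\kappa,\lambda)\in\Sigma.
\end{equation}

We claim that $\Sigma$ is a group. As $\Omega$ is cyclic and separating, $\Sigma$ is the Arveson spectrum of the corresponding action of $\R^2$ on $\cR$. Taking adjoints shows that $\Sigma=-\Sigma$. Let $A,B\in\cR$ be non-zero, with spectra close to $k_1$ and $k_2\in\Sigma$. The spectrum of $\alpha_{a_t}(A)B$ is close to $k_1+k_2$. This operator is non-zero for large $t$, because
$\|\alpha_{a_t}(A)B\Omega\|^2\to\omega(A^*A)\|B\Omega\|^2>0$.
So $k_1+k_2\in\Sigma$.

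Applying \eqref{eq:spec} to integer multiples now shows that $\lambda>0$ implies $\kappa>0$ on $\Sigma$. By (HM), $\Delta$ has no eigenvector in $\Omega^\perp\neq\{0\}$. Hence $\Sigma$ contains a point with $\lambda>0$, and it is not discrete, so that it contains a line. This line is not the $\kappa$-axis, since otherwise $\Sigma$ would contain a point with $\lambda>0$ and $\kappa=0$. So it is of the form $\kappa=\beta\lambda$ with $\beta>0$. If $\Sigma$ were larger, it would contain some $(\kappa_0,0)\neq0$, and hence all points $(\beta+j\kappa_0,1)$, $j\in\mathbb Z$. This is impossible.
\end{proof}

\begin{thm}[Holography Theorem]\label{thm:hol}
For a local net $\cN$ on $\F$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] There is a BW net $\cM$ on $M$ with $\cM^\partial(S)\subseteq\cN(S)$ for all open $S$.
\item[\rm(ii)] Every $\fm_{p,q}(S)$ is a von Neumann algebra, and $\Omega$ is cyclic for every $\fm(x,x')$.
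\end{itemize}
In this case every net $\cM$ as in {\rm(i)} satisfies
\[ \cM(W_{p,q})=\bigvee_S\fm_{p,q}(S)\quad\text{and}\quad\cM(W_{q,p})=\cM(W_{p,q})'. \]
\end{thm}

\begin{proof}
We abbreviate $\fm(S):=\fm_{p_0,q_0}(S)$.

(i) $\Rightarrow$ (ii): Given $S$, choose an open neighborhood $S'$ of $q_0$ such that all pairs in $\ol S\times\ol{S'}$ are transversal. Fix $\cO\Subset W$. By (S1), for large $t_0$ the algebra
\[ \cB:=\bigvee_{t\ge t_0}\cM(wa_t\cO)\subseteq\cM(wW) \]
is contained in $\cN(S')$, and hence commutes with $\cN(S)$. As $wa_t=a_{-t}w$, it satisfies the hypotheses of Lemma~\ref{lem:half}(b). Its translates generate $\cM(wW)$ by (T). Therefore $\fm(S)\subseteq\cM(wW)'$.

The algebras $\cM(a_t\cO)$ generate $\cM(W)$, and each of them lies in some $\fm(S)$. Thus $\cM(W)\subseteq\cM(wW)'$. Both algebras have the modular operator $\Delta$, so that (T) gives equality. We conclude that $\fm(S)=\cM(W)\cap\cN(S)$. By covariance, this proves the first part of (ii) and the final assertions.

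For $x\ll x'=gH$, the set $\cO_1:=\{z\colon x\ll z\ll x'\}$ is open, and it contains $ga_{-s}H$ for small $s>0$. It lies below $S_x$, and it is contained in $W_{p,q}$ whenever $p\in S_{x'}$ and $\ol{S_x}\subseteq\B_q$. Hence $\cM(\cO_1)\subseteq\fm(x,x')$, and (RS) gives cyclicity.

(ii) $\Rightarrow$ (i): \textbf{Step 1: The wedge algebra.} Put $\cA_r:=\fm(r\cD)$ and $\cR:=\bigvee_{r>0}\cA_r$. The algebras $\cA_r$ increase with $r$, and $\alpha_{a_t}(\cA_r)=\cA_{e^{-t}r}$. Since $\cA_1\supseteq\fm(eH,a_1H)$, the vector $\Omega$ is cyclic for each of them. For small $r$, the algebra $\cB:=\alpha_w(\cA_r)$ commutes with $\cA_1$ by locality of $\cN$. Lemma~\ref{lem:half}(b) shows that $\cA_1$ commutes with $\alpha_w(\cR)$. The latter algebra is invariant under all $\alpha_{a_t}$, so that $\cR$ commutes with it as well. Hence $\Omega$ is cyclic and separating for $\cR$.

\textbf{Step 2: The temperature.} By the Closed Graph Theorem, $A\mapsto\Delta^\eps A\Omega$ is bounded on $\cA_1$. By covariance it has the same bound on every $\cA_r$. Kaplansky's Density Theorem and the closedness of $\Delta^\eps$ extend this bound to $\cR$. By Proposition~\ref{prop:temp}, the modular group of $\cR$ is $U(\exp t\beta h)$ for some $\beta>0$.

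For $g$ close to $e$ we have $g.p_0\in S_{a_1H}$ and $\ol\cD\subseteq\B_{g.q_0}$, and therefore
$\fm(eH,a_1H)\subseteq\alpha_g(\cR)$. So (E) applies to the standard subspace of $\cR$ and shows that $\beta h$ is an Euler element. This means that $\beta=1$.

\textbf{Step 3: The net.} Define
\[ \cM(\cO):=\bigvee\{\fm(x,x')\colon x,x'\in\cO,\ x\ll x'\}. \]
Then (Iso) and (Cov) are clear. Every non-empty open set contains a pair $gH\ll ga_tH$, which gives (RS). If $\cO$ lies below $S$, then $\cM(\cO)\subseteq\cN(S)$. For $x\ll x'$ in $W$ we have $\fm(x,x')\subseteq\fm(S_x)\subseteq\cR$. So $\cM(W)\subseteq\cR$, and equality follows from (T). This proves (BW).
\end{proof}

\begin{cor}\label{cor:loc}
A BW net $\cM$ satisfies {\rm(Loc)} if and only if $\cM^\partial$ is a local net on $\F$.
\end{cor}

\begin{proof}
Suppose that all pairs in $\ol S\times\ol{S'}$ are transversal. Let $\cO$ and $\cO'$ lie below $S$ and $S'$, and let $p$ and $q$ be common points of their respective shadows. Then $\cO\subseteq W_{p,q}$ and $\cO'\subseteq W_{q,p}$. So (Loc) implies locality of $\cM^\partial$. The converse is Theorem~\ref{thm:hol} with $\cN=\cM^\partial$.
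\end{proof}

\begin{rem}
(a) Condition (i) does not involve $\eps$. So if (ii) holds for one $\eps$, however small, it holds for $\eps=\frac12$.

(b) The non-transversal pairs form a proper algebraic subset of $\F\times\F$. Corollary~\ref{cor:loc} says that a BW net is local precisely when its commutators at infinity are concentrated on this subset.

(c) As $G$ has trivial center, $w$ commutes with $e^{\pi i\ad h}$. Hence the nets of \cite{FNO23} satisfy $\sH(wW)=\sH(W)'$, and their bosonic second quantizations are examples for Theorem~\ref{thm:hol}. Interacting examples on $\dS^2$ are the $P(\phi)_2$ nets of \cite{BJM23}. A commutative net on $\F$ has no bulk, because an abelian algebra has a trivial modular group.
\end{rem}

\section{The classical algebra on de Sitter space}\label{sec:4}

From now on $G=\SO_{1,d}(\R)_e$ with $d\geq2$, $n=d-1$ and $\rho=n/2$. We identify $\B$ with $\R^n$ and write $|E|$ for the surface measure of $E\subseteq\F=\bS^n$. In this section $\cM$ is a net on $\dS^d$ satisfying (Iso), (Cov), (RS) and (Loc), and $\cN:=\cM^\partial$. We show that vectors which can be created from almost anywhere on sets of small measure belong to commuting selfadjoint operators.

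The argument for Corollary~\ref{cor:loc} shows that
\begin{equation}\label{eq:disj}
\cN(E)\text{ and }\cN(E')\text{ commute whenever }E\cap E'=\emptyset.
\end{equation}
We call a non-empty open set $S\subseteq\bS^n$ \emph{proper} if it is not dense. Then $\Omega$ is cyclic for $\cN(S)'$ by \eqref{eq:disj}, (S1) and (RS).

\begin{defn}\label{def:cl}
Let $S$ be proper. A vector $\psi\in\cH$ is \emph{classical over $S$} if for every $\delta>0$ there is an $r>0$ with the following property. For every compact set $F$ with $|F|<r$ and every $r'>0$, there are a compact set $E\subseteq S\setminus F$ and $Y=Y^*\in\cN(E)$ with
\[ |E|<r'\quad\text{and}\quad\|Y\Omega-\psi\|<\delta. \]
We write $\cC(S)$ for the set of these vectors. A \emph{thin sequence} for $\psi$ consists of compact sets $E_k\subseteq S$ and selfadjoint operators $Y_k\in\cN(E_k)$ with $|E_k|\to0$ and $Y_k\Omega\to\psi$.
\end{defn}

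Clearly, $\cC(S)$ is a closed real subspace containing $\Omega$, and each of its elements has a thin sequence. Since $G$ acts by diffeomorphisms, $U(g)\cC(S)=\cC(gS)$.

For bounded selfadjoint $Y,Y'$ and $s\in\R$, differentiating $u\mapsto e^{iusY}e^{i(1-u)sY'}\Omega$ leads to
\begin{equation}\label{eq:duh}
\|(e^{isY}-e^{isY'})\Omega\|\le|s|\,\|(Y-Y')\Omega\|+\tfrac{s^2}{2}\|[Y,Y']\|.
\end{equation}

\begin{prop}\label{prop:ab}
For $\psi\in\cC(S)$ there is a selfadjoint operator $X_\psi$, affiliated with $\cN(S)$, such that $X_\psi\Omega=\psi$ and $e^{isY_k}\to e^{isX_\psi}$ strongly, for all $s\in\R$ and every thin sequence. All these operators, for all proper $S$, commute strongly with each other.
\end{prop}

\begin{proof}
Let $(E_k,Y_k)$ be a thin sequence, $\delta>0$, and $r$ as in Definition~\ref{def:cl}. For large $k$ and $l$, we have $|E_k\cup E_l|<r$, and both $Y_k\Omega$ and $Y_l\Omega$ are $\delta$-close to $\psi$. We apply the definition to $F=E_k\cup E_l$. By \eqref{eq:disj}, the resulting operator $Y$ commutes with $Y_k$ and with $Y_l$. Using \eqref{eq:duh} twice, we find
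\begin{equation}\label{eq:cauchy}
\|(e^{isY_k}-e^{isY_l})\Omega\|\le4\delta|s|.
\end{equation}
So $e^{isY_k}$ converges on the dense subspace $\cN(S)'\Omega$, hence strongly. The limits $V_s\in\cN(S)$ form a unitary one-parameter group. Interlacing two thin sequences shows that it only depends on $\psi$.

By \eqref{eq:cauchy}, $\|(V_s-e^{isY_k})\Omega\|\le\delta_k|s|$ with $\delta_k\to0$. Therefore $s\mapsto V_s\Omega$ is differentiable at $0$, with derivative $i\psi$. In particular, $V$ is strongly continuous, and its generator $X_\psi$ maps $\Omega$ to $\psi$.

Now let $\psi'\in\cC(S')$, and let $r_k$ correspond to $\psi'$ and $\delta=1/k$. Choose a thin sequence for $\psi$ with $|E_k|<r_k$. Then $\psi'$ has a thin sequence $(E_k',Y_k')$ with $E_k'\cap E_k=\emptyset$. So $Y_k$ and $Y_k'$ commute, and so do the limiting unitary groups.
\end{proof}

\begin{defn}\label{def:Z}
We put
\[ \cZ(S):=\{e^{iX_\psi}\colon\psi\in\cC(S)\}''\subseteq\cN(S)\quad\text{and}\quad
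\cZ:=\bigvee_{S\text{ proper}}\cZ(S), \]
and call $\cZ$ the \emph{classical algebra} of the net.
\end{defn}

By Proposition~\ref{prop:ab}, $\cZ$ is abelian, and $\alpha_g(\cZ(S))=\cZ(gS)$. We can therefore identify $\ol{\cZ\Omega}$ with $L^2(X,\mu)$ for a probability space $(X,\mu)$, in such a way that $\Omega=1$ and $\cZ$ acts as $L^\infty(X,\mu)$. The group $G$ acts on $L^\infty(X,\mu)$ preserving $\mu$, and $U$ restricts to the corresponding Koopman representation. Classical vectors are real-valued functions on $X$. As $\Omega$ separates $\cZ(S)$, the law defined on $\cZ(S)$ by any normal state is absolutely continuous with respect to $\mu$.

It remains to see that there are enough classical vectors.

\section{The slowly decaying part of a late time average}\label{sec:5}

In this section $(U,\cH)$ is an arbitrary unitary representation of $G$. For a Schwartz function $f$ on $\R^n$ and $\xi\in\cH^\infty$, we put
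\[ U(f):=\int_{\R^n}f(y)U(n_y)\,dy,\qquad\Psi(t;f,\xi):=e^{\rho t}U(f)U(a_t)\xi. \]
We isolate the exponentially growing part of $\Psi$ as the jump of its Laplace transform across the real axis. We then show that this jump is insensitive to rapid oscillations of $f$.

\subsection{Continuation of the Laplace transform}

Recall that $G^h=\exp(\R h)\times K^h$ with $K^h\cong\SO_n(\R)$. Let $\|\xi\|_0$ be the sum of the norms $\|D\xi\|$, where $D$ runs through the monomials of degree at most $\dim G^h$ in a basis of $\g_0$. This norm on $\cH^\infty$ is invariant under $U(a_t)$. We define
\[ q(f):=\sup_{\|\xi\|_0\le1}\|U(f)\xi\|\le\|f\|_1,\qquad
q_m(f):=\sum_{|\beta|\le m}q(\partial^\beta f). \]
Then $\|\Psi(t;f,\xi)\|\le e^{\rho t}q(f)\|\xi\|_0$.

\begin{lem}\label{lem:ann}
If $\hat f$ is supported in $\{\frac12\le|k|\le2\}$, then $q_m(f)\le C_m\|f\|_2$.
\end{lem}

\begin{proof}
It suffices to consider $m=0$. Let $Q:=\exp([-1,1]h)K^h$. Sobolev's Lemma, applied to the function $b\mapsto U(f)U(b)\xi$ on $G^h$, gives
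\[ \|U(f)\xi\|^2\le C\sum_D\int_Q\|U(f)U(b)D\xi\|^2\,db
=C\sum_D\int_{\R^n}\int_Q|\hat f(b.k)|^2\,db\,d\nu_{D\xi}(k). \]
Here $\nu_\zeta$ is the spectral measure of $\zeta$ for the translations, and $G^h$ acts on $k$ by dilations and rotations. The inner integral vanishes unless $k$ lies in a fixed annulus. For such $k$, polar coordinates show that it is bounded by $C\|f\|_2^2$.
\end{proof}

Fix a smooth real function $\vartheta$ with $\vartheta(t)=0$ for $t\le0$ and $\vartheta(t)=1$ for $t\ge1$, and put
\[ L(z;f,\xi):=\int_\R\vartheta(t)e^{-zt}\Psi(t;f,\xi)\,dt\quad\text{for }\Re z>\rho. \]
Translating $\vartheta$ changes $L$ by an entire function.

\begin{prop}\label{prop:L}
The function $L(\cdot\,;f,\xi)$ extends holomorphically to the connected domain
$\Lambda:=\{\Re z>0\}\setminus(0,\rho]$. For every $\kappa>0$, there are $m\in\mathbb N$ and a continuous seminorm $\pi$ on $\cH^\infty$ such that
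\begin{equation}\label{eq:Lbound}
\|L(z;f,\xi)\|\le\pi(\xi)\,q_m(f)\,\frac{1+|\Im z|^{-m}}{|z|^2}\quad\text{for }\Re z\ge\kappa,\ \Im z\ne0.
\end{equation}
\end{prop}

\begin{proof}
Let $(u_j)$ be the standard basis of $\g_{-1}=\R^n$. For a suitable basis $(\bar u_j)$ of $\g_1$, the Casimir element of $\g$ is
\[ \Gamma=h^2+2\rho h+\Gamma_0+\sum_ju_j\bar u_j, \]
where $\Gamma_0$ is a Casimir element of $K^h$. It is essentially selfadjoint on $\cH^\infty$ (\cite{NS59}), and its closure $\ol\Gamma$ commutes with $U(G)$. We have
\[ \partial_t\Psi(t;f,\xi)=\Psi(t;f,(h+\rho)\xi),\qquad
\Psi(t;f,u_j\xi)=-e^{-t}\Psi(t;\partial_jf,\xi). \]
Suppose first that $\Gamma_0\xi=c\xi$, and let $\Gamma_c$ be the selfadjoint operator $\ol\Gamma+\rho^2-c$. Then
\[ \partial_t^2\Psi(t;f,\xi)=\Gamma_c\Psi(t;f,\xi)+e^{-t}\sum_j\Psi(t;\partial_jf,\bar u_j\xi). \]
For $\Re z>\rho$, integration by parts turns this into
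\begin{equation}\label{eq:recur}
(z^2-\Gamma_c)L(z;f,\xi)=\sum_jL(z+1;\partial_jf,\bar u_j\xi)+R(z;f,\xi).
\end{equation}
Here $R(z):=\int e^{-zt}(2\vartheta'\partial_t\Psi+\vartheta''\Psi)\,dt$ is entire, and it is bounded by $Cq(f)(\|\xi\|_0+\|h\xi\|_0)$ for $\Re z\ge0$. For $\Re z\geq\kappa$ and $\Im z\neq0$, the resolvent $(z^2-\Gamma_c)^{-1}$ is holomorphic, with norm at most $(2\kappa|\Im z|)^{-1}$, uniformly in $c$.

We now prove by induction on $l$ that $L$ continues to the non-real $z$ with $\Re z\ge\max(\kappa,\rho+\frac12-l)$, and satisfies \eqref{eq:Lbound} there without the factor $|z|^{-2}$. For $l=0$ this is clear. For an eigenvector $\xi$ of $\Gamma_0$, the induction step follows by applying the resolvent to \eqref{eq:recur}. A general $\xi\in\cH^\infty$ is the sum of its components $\xi_c$ in the eigenspaces of $\Gamma_0$. For each continuous seminorm $\pi$, the sum $\sum_c\pi(\xi_c)$ is again a continuous seminorm (cf.\ \cite[\S4.4.2]{Wa72}). So the induction step extends to all $\xi$.

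Finally, the factor $|z|^{-2}$ comes from the identity
$z^2L(z;f,\xi)=L(z;f,(h+\rho)^2\xi)+R(z;f,\xi)$.
\end{proof}

\subsection{The jump across the real axis}

By \eqref{eq:Lbound}, $L$ has distributional boundary values on $(0,\infty)$ from both sides (\cite[\S3.1]{Ho83}; the proof applies to $\cH$-valued functions). For $\phi\in C_c^\infty((0,\infty),\R)$, we may therefore define
\[ T_\phi(f,\xi):=\lim_{y\downarrow0}\frac1{2\pi i}\int\phi(\sigma)\big(L(\sigma-iy;f,\xi)-L(\sigma+iy;f,\xi)\big)\,d\sigma. \]
This does not change if $\vartheta$ is translated. For $\phi$ supported in a fixed compact interval, there are $m$ and $\pi$ with
\begin{equation}\label{eq:Tbound}
\|T_\phi(f,\xi)\|\le\pi(\xi)\,q_m(f)\,\|\phi\|_{C^{m+1}}.
\end{equation}

\begin{prop}\label{prop:inv}
Let $0<\sigma_1<\sigma_2<\rho$, and let $\chi\in C_c^\infty((\sigma_1,\infty),\R)$ be equal to $1$ on $[\sigma_2,\rho+1]$. For $\chi_t(\sigma):=\chi(\sigma)e^{\sigma t}$, we then have
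\[ \|\Psi(t;f,\xi)-T_{\chi_t}(f,\xi)\|=O(e^{\sigma_2t})\quad\text{as }t\to\infty. \]
\end{prop}

\begin{proof}
Choose $m$ as in \eqref{eq:Lbound} for $\kappa=\sigma_1$, and a function $\beta\in C_c^\infty(\R)$ equal to $1$ near $0$. Put
\[ \tilde\chi(\sigma+iy):=\chi(\sigma)+\beta(y)\sum_{j=1}^m\chi^{(j)}(\sigma)\frac{(iy)^j}{j!}. \]
Then $\bar\partial\tilde\chi$ is bounded and $O(|y|^m)$. Within $\{\Re z\le\rho+1\}$, it is supported in the strip $\sigma_1\le\Re z\le\sigma_2$. For $t\ge1$, Fourier inversion gives
\[ \Psi(t)=\frac1{2\pi i}\int_{\Re z=\rho+1}e^{zt}L(z)\,dz. \]
We apply Green's formula to $\tilde\chi(z)e^{zt}L(z)$ on the two regions $\{\Re z\le\rho+1,\ \pm\Im z\ge y\}$ and let $y\downarrow0$. The horizontal boundary terms converge to $T_{\chi_t}$, so that
\[ \Psi(t)-T_{\chi_t}=\frac1\pi\iint_{\sigma_1\le\Re z\le\sigma_2}\bar\partial\tilde\chi(z)\,e^{zt}L(z)\,d\sigma\,dy. \]
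By \eqref{eq:Lbound}, the function $\bar\partial\tilde\chi\cdot L$ is integrable over this strip.
\end{proof}

\begin{prop}\label{prop:cpt}
Fix $\phi$, $\xi$ and a ball in $\R^n$. On the test functions supported in this ball, we have $\|T_\phi(f,\xi)\|\le C\|f\|_2$. If a sequence of such functions converges weakly to $0$ in $L^2$, then its image under $T_\phi(\cdot,\xi)$ converges to $0$ in norm.
\end{prop}

\begin{proof}
Put $(\delta_sf)(y):=e^{ns}f(e^sy)$, so that $\|\delta_sf\|_2=e^{\rho s}\|f\|_2$ and $U(\delta_sf)=U(a_s)U(f)U(a_{-s})$. Then
$\Psi(t;\delta_sf,\xi)=e^{\rho s}U(a_s)\Psi(t-s;f,\xi)$. Hence $L(z;\delta_sf,\xi)$ and $e^{(\rho-z)s}U(a_s)L(z;f,\xi)$ differ by an entire function, and
\begin{equation}\label{eq:scale}
T_\phi(\delta_sf,\xi)=e^{\rho s}U(a_s)T_{\phi_{-s}}(f,\xi),\qquad\phi_{-s}(\sigma):=\phi(\sigma)e^{-s\sigma}.
\end{equation}
Let $f=f_0+\sum_{j\ge1}f_j$ be a Littlewood--Paley decomposition. Each $f_j$ is the convolution of $f$ with a Schwartz function, and for $j\geq1$ the function $\hat f_j$ is supported in $\{2^{j-1}\le|k|\le2^{j+1}\}$. Choose $\kappa>0$ with $\supp\phi\subseteq[\kappa,\infty)$. We apply \eqref{eq:scale} with $s=j\log2$ to $\delta_{-s}f_j$. With \eqref{eq:Tbound} and Lemma~\ref{lem:ann}, this yields
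\[ \|T_\phi(f,\xi)\|\le C\sum_{|\beta|\le m}\|\partial^\beta f_0\|_1+C\sum_{j\ge1}j^{m+1}2^{-\kappa j}\|f_j\|_2. \]
For $f$ supported in a fixed ball, each norm on the right is at most $C\|f\|_2$, uniformly in $j$. Each of them tends to $0$ along a weak null sequence. Both assertions follow by dominated convergence.
\end{proof}

\section{The classical limit}\label{sec:6}

We return to a net $\cM$ on $\dS^d$ with (Iso), (Cov), (RS) and (Loc). A \emph{smooth local observable} is an operator $A=A^*\in\cM(\cO)$, for some $\cO\Subset W$, with $A\Omega\in\cH^\infty$. For real $f\in C_c^\infty(\R^n)$, we consider the selfadjoint operators
\[ Y_t(f):=\int_{\R^n}f(y)\,\alpha_{n_ya_t}(A)\,dy,\quad\text{so that}\quad
\Psi(t;f,A\Omega)=e^{\rho t}Y_t(f)\Omega. \]
By (S1),
\begin{equation}\label{eq:Yloc}
Y_t(f)\in\cN(E)\quad\text{for large }t,\text{ if }E\text{ is a neighborhood of }\supp f.
\end{equation}

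\subsection{The main theorem}

\begin{lem}\label{lem:dense}
The vectors $A\Omega$, where $A$ is a smooth local observable, span a dense subspace of $\cH^\infty$.
\end{lem}

\begin{proof}
Let $\cO_0\Subset W$, and let $\beta\in C_c^\infty(G,\R)$ be supported in a small identity neighborhood. For selfadjoint $A_0\in\cM(\cO_0)$, the operator $\int\beta(g)\alpha_g(A_0)\,dg$ is a smooth local observable, and it maps $\Omega$ to $U(\beta)A_0\Omega$. As $U(\beta)\colon\cH\to\cH^\infty$ is continuous, (RS) shows that the closure of our subspace contains $U(\beta)\cH$. Now let $\beta$ run through an approximate identity.
\end{proof}

\begin{prop}\label{prop:class}
Let $A$ be a smooth local observable, $S$ proper and $f\in C_c^\infty(S\cap\R^n,\R)$. Then $T_\phi(f,A\Omega)\in\cC(S)$ for all $\phi\in C_c^\infty((0,\infty),\R)$.
\end{prop}

\begin{proof}
We write $T(f):=T_\phi(f,A\Omega)$.

\textbf{Step 1: Localization.} Let $E$ be a neighborhood of $\supp f$. We claim that $T(f)$ lies in the closure of $\{Y\Omega\colon Y=Y^*\in\cN(E)\}$. Let $\eta$ be orthogonal to this real subspace with respect to $\Re\la\cdot,\cdot\ra$. By \eqref{eq:Yloc}, $\Re\la\eta,\Psi(t)\ra=0$ for large $t$. After translating $\vartheta$, we may assume that this holds on the support of $\vartheta$. The function
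\[ \ell(z):=\la\eta,L(z)\ra+\ol{\la\eta,L(\bar z)\ra} \]
is holomorphic on $\Lambda$ and vanishes for $\Re z>\rho$. As $\Lambda$ is connected, $\ell=0$. Since $\phi$ is real,
\[ 2\Re\la\eta,T(f)\ra=\lim_{y\downarrow0}\frac1{2\pi i}\int\phi(\sigma)\big(\ell(\sigma-iy)-\ell(\sigma+iy)\big)\,d\sigma=0. \]
This proves the claim.

\textbf{Step 2: Thinning out.} Let $\delta>0$. By the $L^2$-bound in Proposition~\ref{prop:cpt}, there is an $r>0$ with the following property. For each compact set $F$ with $|F|<r$, there is a smooth function $\chi\colon\bS^n\to[0,1]$, vanishing near $F$, with $\|T(f\chi)-T(f)\|<\delta/3$.

Let $r'>0$. Choose a smooth $\mathbb Z^n$-periodic function $v\ge0$ with mean value $1$, whose support occupies a very small fraction of the unit cube. The functions
\[ f_l(y):=f(y)\chi(y)v(ly),\qquad l\in\mathbb N, \]
converge weakly to $f\chi$ in $L^2$. If the fraction is small enough, then $|\supp f_l|<r'$ for all $l$. By Proposition~\ref{prop:cpt}, $\|T(f_l)-T(f\chi)\|<\delta/3$ for some $l$. Choose a compact neighborhood $E\subseteq S\setminus F$ of $\supp f_l$ with $|E|<r'$. Step~1 provides $Y=Y^*\in\cN(E)$ with $\|Y\Omega-T(f_l)\|<\delta/3$. Hence $\|Y\Omega-T(f)\|<\delta$.
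\end{proof}

\begin{thm}[Classical Limit Theorem]\label{thm:cl}
Let $\cM$ be a net on $\dS^d$, $d\ge2$, satisfying {\rm(Iso)}, {\rm(Cov)}, {\rm(RS)} and {\rm(Loc)}. Then:
\begin{itemize}
\item[\rm(a)] The algebras $\cZ(S)\subseteq\cM^\partial(S)$ form a covariant net on $\bS^n$ and generate an abelian algebra $\cZ$. On $\ol{\cZ\Omega}=L^2(X,\mu)$, the representation $U$ is the Koopman representation of a measure preserving action.
\item[\rm(b)] Let $A$ be a smooth local observable, $S$ proper, $f\in C_c^\infty(S\cap\R^n,\R)$ and $\eps>0$. There are real random variables $Z_t\in\cC(S)\subseteq L^2(X,\mu)$ with
\[ \|Y_t(f)\Omega-Z_t\|=O(e^{-(\rho-\eps)t})\quad\text{as }t\to\infty. \]
\item[\rm(c)] The representation of $G$ on $\cH\ominus L^2(X,\mu)$ is tempered.
\end{itemize}
\end{thm}

\begin{proof}
Part (a) was shown in Section~\ref{sec:4}. For (b), we may assume $\eps<\rho$. We apply Proposition~\ref{prop:inv} with $\sigma_2=\eps$ and put $Z_t:=e^{-\rho t}T_{\chi_t}(f,A\Omega)$. This vector is classical by Proposition~\ref{prop:class}.

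For (c), let $Q$ be the projection onto $\cH\ominus L^2(X,\mu)$. It commutes with $U(G)$. By Proposition~\ref{prop:class}, $QT_\phi(f,A\Omega)=0$ for all $\phi$, all $f\in C_c^\infty(\R^n)$ and all smooth local observables $A$. Lemma~\ref{lem:dense} and \eqref{eq:Tbound} extend this to $QT_\phi(f,\xi)=0$ for all $\xi\in\cH^\infty$. So Proposition~\ref{prop:inv} gives
\[ \|U(f)U(a_t)\xi\|=O(e^{-(\rho-\eps)t})\quad\text{for }\xi\in Q\cH^\infty,\ \eps>0. \]
By the Dixmier--Malliavin Theorem \cite{DM78} for the group $\R^n$, every $\eta\in Q\cH^\infty$ is a finite sum of vectors $U(f_j)^*\eta_j$ with $f_j\in C_c^\infty(\R^n)$. Therefore
$\la\eta,U(a_t)\xi\ra=O(e^{-(\rho-\eps)t})$ for all $\eta,\xi\in Q\cH^\infty$.

We have $G=K\{a_t\colon t\ge0\}K$, and the Haar density in these coordinates is $O(e^{2\rho t})$. Hence the matrix coefficients of the $K$-finite smooth vectors of $Q\cH$ lie in $L^p(G)$ for every $p>2$. These vectors are dense in $Q\cH$. By \cite[Thm.~1]{CHH88}, this implies temperedness.
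\end{proof}

\subsection{The lightest field}

For $0<\gamma<\rho$, the spherical complementary series representation of dimension $\gamma$ has the following model (cf.\ \cite{DMPPT77}). Its smooth vectors are the smooth densities of weight $n-\gamma$ on $\bS^n$. On $\R^n$ they are functions $\zeta(y)=O(|y|^{-2(n-\gamma)})$. The elements $n_y$ act by translations, $a_t$ acts by $e^{-\gamma t}\delta_t$, and
\[ \|\zeta\|^2=\iint\frac{\ol{\zeta(y)}\zeta(y')}{|y-y'|^{2\gamma}}\,dy\,dy'
=C\int|\hat\zeta(k)|^2|k|^{2\gamma-n}\,dk. \]
The hypothesis of the next theorem says that such a representation is the lightest excitation of the theory.

\begin{thm}\label{thm:field}
In the situation of Theorem~{\rm\ref{thm:cl}}, suppose that $\Omega^\perp=\cH_1\oplus\cH_2$ as a representation, where $\cH_1$ is the spherical complementary series of dimension $\gamma$. Suppose further that there is a $\gamma'>\gamma$ with $\la\eta,U(a_t)\xi\ra=O(e^{-\gamma't})$ for all smooth $\xi,\eta\in\cH_2$.

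Then there is a centered real random distribution $\Phi$ on $\bS^n$, defined on $(X,\mu)$, with covariance $|y-y'|^{-2\gamma}$ and conformally covariant of dimension $\gamma$. For $f$ supported in a proper set $S$, the variable $\Phi(f)$ is a selfadjoint operator affiliated with $\cZ(S)$. For every smooth local observable $A$, there is a number $c(A)\in\R$ such that
\[ B_t(f):=e^{\gamma t}\big(Y_t(f)-\omega(Y_t(f))\mathbf 1\big)\longrightarrow c(A)\Phi(f)
\quad\text{for } f\in C_c^\infty(\R^n,\R), \]
in the strong resolvent sense. The number $c(A)$ is non-zero for some $A$.
\end{thm}

\begin{proof}
\textbf{Step 1: Convergence of vectors.} We may assume $\gamma'<\rho$. Let $\iota$ be a unitary equivalence from the model onto $\cH_1$, and write
$A\Omega=\omega(A)\Omega+\iota(\zeta)+\xi$ with $\xi\in\cH_2^\infty$. The function $\zeta$ is integrable, and we put $c(A):=\int\zeta$. By the Fourier formula for the norm and dominated convergence,
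\[ e^{\gamma t}U(f)U(a_t)\iota(\zeta)=\iota(f*\delta_t\zeta)\to c(A)\iota(f). \]
For smooth $\eta\in\cH_2$, the vector $U(f)^*\eta$ is smooth, so that $\la\eta,L(z;f,\xi)\ra$ is holomorphic for $\Re z>\rho-\gamma'$. Hence $T_\phi(f,\xi)=0$ if $\phi$ is supported in $(\rho-\gamma',\infty)$. Proposition~\ref{prop:inv} with $\rho-\gamma'<\sigma_1<\sigma_2<\rho-\gamma$ now shows that $e^{\gamma t}U(f)U(a_t)\xi\to0$. We conclude that
\[ B_t(f)\Omega\to\psi(f):=c(A)\iota(f). \]

\textbf{Step 2: The field.} By Theorem~\ref{thm:cl}(b) with $\eps<\rho-\gamma$, we have $\psi(f)\in\cC(S)$ if $\supp f\subseteq S$. Lemma~\ref{lem:dense} implies that $c(A_0)\ne0$ for some $A_0$. After changing the phase of $\iota$, we may assume that $c(A_0)$ is real. Then $\iota(f)\in\cC(S)$. Since classical vectors are real functions, every $c(A)$ is real.

By covariance and a partition of unity, $\iota(f)$ is a real function on $X$ for every real smooth density $f$, and it lies in $\cC(S)$ if $\supp f\subseteq S$. The map $\iota$ is continuous on the nuclear space of smooth densities. By Minlos' Theorem \cite{GV64}, $\Phi(f):=\iota(f)$ is therefore a random distribution. Its mean, covariance and transformation law follow from $\iota(f)\in\cH_1$ and the fact that $\iota$ is a unitary equivalence. As an operator, $\Phi(f)=X_{\iota(f)}$.

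\textbf{Step 3: Convergence of operators.} By (S1) and \eqref{eq:disj}, the operators $\alpha_{n_ya_t}(A)$ and $\alpha_{n_{y'}a_t}(A)$ commute for $|y-y'|>Ce^{-t}$. For all real test functions $f$ and $f'$, we thus have
\[ \|[B_t(f),B_t(f')]\|=O(e^{(2\gamma-n)t})\to0. \]
Let $(E_k,Y_k)$ be a thin sequence for $\psi(f)$. Choose smooth cutoff functions $\chi_k$, vanishing near $E_k$, with $f\chi_k\to f$ in $L^2$. Then $\psi(f\chi_k)\to\psi(f)$. By \eqref{eq:Yloc}, $B_t(f\chi_k)$ commutes with $Y_k$ for large $t$. Using \eqref{eq:duh} twice, we obtain
\[ \limsup_{t\to\infty}\|(e^{isB_t(f)}-e^{isY_k})\Omega\|
\le|s|\big(\|\psi(f)-\psi(f\chi_k)\|+\|\psi(f\chi_k)-Y_k\Omega\|\big). \]
The right hand side tends to $0$ as $k\to\infty$. So $e^{isB_t(f)}\Omega\to e^{isX_{\psi(f)}}\Omega$ by Proposition~\ref{prop:ab}. For large $t$ all these unitaries lie in $\cN(S)$, and $\cN(S)'\Omega$ is dense. Hence the convergence is strong.
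\end{proof}

In particular, the distribution of the measured values of $B_t(f)$ converges in every normal state, not only in the vacuum.

\subsection{What the classical algebra detects}

Let $\cH_{\rm temp}$ be the largest tempered subrepresentation of $\cH$. The following corollary shows that a perturbation of the vacuum inside a wedge changes the law of the classical variables to first order, unless it has no light component at all.

\begin{cor}
Let $\cM$ be a BW net on $\dS^d$ with {\rm(Loc)}, and suppose that $\Omega$ spans the $G$-fixed vectors. If $A=A^*\in\cM(W)$ satisfies $\omega([A,Z])=0$ for all $Z\in\cZ$, then $A\Omega-\omega(A)\Omega\in\cH_{\rm temp}$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:cl}(c), $\cH_{\rm temp}^\perp\subseteq L^2(X,\mu)$. Let $\xi$ be the component of $A\Omega$ in this subspace. The hypothesis says that the projection of $A\Omega$ onto $L^2(X,\mu)$ is a real function. Complex conjugation commutes with $U(G)$ and hence preserves $\cH_{\rm temp}^\perp$. So $\xi$ is real as well, and the spectral measure $\nu$ of $\log\Delta$ in $\xi$ is symmetric.

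By (E), $J$ normalizes $U(G)$, so that it also preserves $\cH_{\rm temp}^\perp$. Hence $\Delta^{1/2}A\Omega=JA\Omega$ implies $\Delta^{1/2}\xi=J\xi$. It follows that $\int\cosh\lambda\,d\nu(\lambda)=\int d\nu$. So $\xi$ is fixed by all $U(a_t)$, and (HM) gives $\xi\in\C\Omega$.
\end{proof}

\section{Outlook: Beyond second moments and beyond rank one}\label{sec:7}

Our results apply to interacting nets, but they do not construct new ones. The reconstruction in Section~\ref{sec:3} uses the full non-commutative boundary net. We do not claim that the probability space $(X,\mu)$ alone determines the bulk.

\begin{prob}
Suppose that the field $\Phi$ in Theorem~\ref{thm:field} is Gaussian. Does $\cH_1$ then generate a free tensor factor of the net?
\end{prob}

\begin{prob}
We obtain the full law of $\Phi$, but we only control its second moments. Find conditions on the net under which all moments, i.e., all cosmological correlators, are finite.
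\end{prob}

\begin{prob}
Section~\ref{sec:4} relies on the fact that any two distinct points of $\bS^n$ are transversal. What replaces the classical algebra for groups of higher rank?
\end{prob}

\end{document}
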